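\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Example}[Thm]{Example}
\newtheorem*{Question}{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dns}{\textrm{DN-S}}
\newcommand{\dss}{\textrm{DSS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Stability of disjointly non-singular operators]{Uniformity and stability of disjointly non-singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disjointly non-singular ($\dns$) operators on a Banach lattice $E$ are those that take no normalized disjoint sequence to a null sequence.
For $E$ order continuous, this condition is known to hold uniformly and to be stable under small perturbations.
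We determine all the Banach lattices for which this is so: they are those in which the sum of two positive disjoint sequences always has almost disjoint positive blocks.
A $\sigma$-order complete lattice has this property exactly when it is order continuous, and $C(K)$ has it exactly when $K$ has finitely many non-isolated points.
We also show that the perturbation class of $\dns$ can be larger than the class of disjointly strictly singular operators.
These results answer three questions of Gonz\'alez, Mart\'\i nez-Abej\'on and Martin\'on.
\end{abstract}

\maketitle

\section{Introduction}

Gonz\'alez, Mart\'\i nez-Abej\'on and Martin\'on \cite{GMM} introduced the class $\dns(E,Y)$ of \emph{disjointly non-singular operators} from a Banach lattice $E$ into a Banach space $Y$, together with the \emph{dispersed subspaces} of $E$.
By their main characterization \cite[Theorem 2.8]{GMM}, $T\in\dns$ if and only if $\liminf\|Tx_n\|>0$ for each normalized disjoint sequence $(x_n)$.
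For $E=L_p$ they proved more: the quantity
$$
\beta(T)=\inf\big\{\liminf_{n\to\infty}\|Tx_n\| : (x_n)\textrm{ normalized and disjoint}\big\}
$$
is positive for every $T\in\dns$, the set $\dns(L_p,Y)$ is open, and the dispersed subspaces form an open set for the gap.
They asked whether the first two facts hold in every Banach lattice \cite[Questions 3 and 1(b)]{GMM}.
Bilokopytov proved both for $E$ order continuous \cite{B22}.
In that case even a fixed finite number of disjoint vectors suffices to test a given operator; this is due to Gonz\'alez and Martin\'on \cite{GM23} when $E$ has a weak unit, and to Bilokopytov \cite[Theorem 4.8]{B25} in general.
To our knowledge, the questions remained open for arbitrary $E$.

We find the exact range of validity of these results.
We say that $E$ has the \emph{block property} if the sum of two positive disjoint sequences always has almost disjoint positive blocks.
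We show that, for an arbitrary Banach lattice, this property is equivalent to each of the following: $\beta(T)>0$ for all $T\in\dns$; the finite form of this condition; the openness of $\dns(E,Y)$ for all $Y$; the openness of the set of dispersed subspaces; and the Kadec-Pe\l czy\'nski dichotomy for the subspaces of $E$ (Theorem \ref{thm:main}).
The block property forces the quotient of $E$ by its order continuous part to be order continuous.
It also implies, for $T\in\dns$, that $T^{**}\in\dns$ and that the residuum operator $T^{co}$ is an isomorphism, as asked in \cite[Question 2]{GMM}.

Turning to concrete lattices, we prove that for $\sigma$-order complete $E$ all these statements, including the two on biduals, are equivalent to order continuity.
Hence Questions 1(b), 2 and 3 in \cite{GMM} have negative answers for $\ell_\infty$ and $L_\infty$.
We identify the $C(K)$ spaces with the block property, and we show that $L_p(c)$ has it while $\ell_q(L_p(c))$ fails it for $p<q$.
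We also answer \cite[Question 1(a)]{GMM}: there is an atomic order continuous lattice $E$ for which the perturbation class of $\dns(E,E)$ contains an operator that is not disjointly strictly singular.
\medskip

Scalars are real.
The letter $E$ stands for a Banach lattice with positive cone $E_+$, and $X$, $Y$ stand for Banach spaces.
We write $S_X$ for the unit sphere, $[x_n]$ for the closed linear span, $L(X,Y)$ for the bounded operators, $N(T)$ for the kernel, and $T^{co}:X^{**}/X\to Y^{**}/Y$ for the operator induced by $T^{**}$.
Isomorphisms need not be onto.
For closed subspaces $M$ and $N$, $Q_M$ is the quotient map with kernel $M$, $\delta(M,N)=\sup_{x\in S_M}\dist(x,N)$, and the \emph{gap} is $g(M,N)=\max\{\delta(M,N),\delta(N,M)\}$.

We call $(x_n)\subset E$ \emph{asymptotically disjoint} if $\|x_n-d_n\|\to0$ for some disjoint sequence $(d_n)$, whose terms may vanish, and \emph{almost disjoint} if $(d_n)$ can be taken normalized.
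A closed subspace is dispersed when none of its sequences is almost disjoint.
An operator is in $\dns$ (respectively, in the class $\dss$ of disjointly strictly singular operators) if it is strictly singular (respectively, an isomorphism) on the closed span of no disjoint sequence of non-zero vectors.
We use freely the characterization of $\dns$ quoted above, and the facts that $\dns$ operators have dispersed kernel and that $Q_M\in\dns$ when $M$ is dispersed \cite[Corollary 2.9 and Proposition 2.12]{GMM}.

The \emph{order continuous part} $E^a$ consists of those $x\in E$ for which each disjoint sequence in $[0,|x|]$ is norm null.
It is a closed ideal, and $E$ is order continuous if and only if $E=E^a$; equivalently, if each order bounded increasing sequence converges \cite[Section 2.4]{MN}.

\section{Disjointly non-singular operators and the block property}

The following inequalities are easy to check for real numbers, hence they hold in $E$:
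\begin{gather}
x\wedge (y-Cx)^+\leq y/C\qquad (x,y\geq0,\ C>0),\label{eq:cut}\\
0\leq \sum_{j}|x_j|-\Big|\sum_{j}x_j\Big|\leq 2\sum_{i<j}|x_i|\wedge|x_j|.\label{eq:cancel}
\end{gather}
Note also that an asymptotically disjoint sequence satisfies $\||x_m|\wedge|x_n|\|\to0$ as $m,n\to\infty$ with $m\neq n$.
We collect three elementary ways of producing such sequences.

\begin{Lemma}\label{lemma:disj}
\begin{enumerate}
\item Suppose that $(x_n)$ is asymptotically disjoint and $\|(|z_n|-C|x_n|)^+\|\to0$ for some $C>0$.
Then $\|z_n-d_n\|\to0$ for a disjoint sequence $(d_n)$, with $0\leq d_n\leq z_n$ when $z_n\geq 0$.
\item If $0\leq q_n\leq p_n$, $(q_n)$ is asymptotically disjoint and $(p_n-q_n)\wedge p_m=0$ for $m\neq n$, then $(p_n)$ is asymptotically disjoint.
\item If $p_n\geq0$ and $\sum_{m<n}\|p_m\wedge p_n\|<\infty$, then there is a disjoint sequence $(d_n)$ with $0\leq d_n\leq p_n$ and $\sum_n\|p_n-d_n\|<\infty$.
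\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Take $(x'_n)$ disjoint with $\|x_n-x_n'\|\to 0$, and put $w_n=C|x'_n|$ and $d_n=(z_n\wedge w_n)\vee(-w_n)$.
Then $|z_n-d_n|=(|z_n|-w_n)^+\to0$.

(2) By (1) there is a disjoint sequence with $0\leq d_n\leq q_n$ and $\|q_n-d_n\|\to0$.
The sequence $(d_n+p_n-q_n)$ is disjoint too.

(3) Put $d_n=(p_n-\sum_{m\neq n}p_m\wedge p_n)^+$, and observe that $d_n\leq(p_n-p_m)^+$ for $m\neq n$.
\end{proof}

The next lemma is a convenient form of classical duality results.

\begin{Lemma}\label{lemma:control}
Let $\rho\leq\|\cdot\|$ be a lattice seminorm on $E$ and let $u\in E_+$.
If $\rho(e_n)\to0$ for each disjoint sequence $(e_n)$ in $[0,u]$, then for every $\e>0$ there is $\varphi\in E^*_+$ such that $\rho(h)\leq\varphi(h)+\e$ for all $h\in[0,u]$.
\end{Lemma}
\begin{proof}
The set $B$ of functionals dominated by $\rho$ is bounded and solid, and $\rho(x)=\sup_{\psi\in B}|\psi(x)|$.
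The disjoint sequences in $[-u,u]$ tend to $0$ uniformly on $B$.
By the Burkinshaw-Dodds theorem \cite[Theorem 5.63]{AB}, the disjoint sequences $(\psi_n)$ in $B$ tend to $0$ uniformly on $[-u,u]$; that is, $|\psi_n|(u)\to0$.
Then \cite[Theorem 4.36]{AB}, applied to the seminorm $\psi\mapsto|\psi|(u)$, gives $\varphi\in E^*_+$ with $(|\psi|-\varphi)^+(u)<\e$ for all $\psi\in B$.
Thus $|\psi(h)|\leq\varphi(h)+\e$ on $[0,u]$.
\end{proof}

By a \emph{sequence of positive blocks} of $(y_j)$ we mean a sequence $P_n=\sum_{j\in F_n}\lambda_jy_j$, where $F_1<F_2<\cdots$ are finite subsets of $\N$ and $\lambda_j\geq0$.

\begin{Def}
We say that $E$ has the \emph{block property} if, whenever $(a_n)$ and $(b_n)$ are disjoint sequences in $E_+$ with $a_n+b_n\neq0$ for all $n$, some normalized sequence of positive blocks of $(a_n+b_n)$ is almost disjoint.
\end{Def}

For order bounded sequences, blocks can be replaced by subsequences.

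\begin{Lemma}\label{lemma:bounded}
Suppose that $E$ has the block property.
If $(a_n)$ and $(b_n)$ are disjoint sequences in $[0,u]$, then $(a_n+b_n)$ has an asymptotically disjoint subsequence.
\end{Lemma}
\begin{proof}
We may assume that $y_n=a_n+b_n\neq0$ for all $n$.
Let $P_n=\sum_{j\in F_n}\lambda_jy_j$ be normalized almost disjoint positive blocks, and let $\lambda_{j_n}$ be the largest coefficient of $P_n$.
Then $P_n\leq2\lambda_{j_n}u$, so $1\leq 2\lambda_{j_n}\|u\|$ and $y_{j_n}\leq2\|u\|P_n$.
Now apply Lemma \ref{lemma:disj}(1).
\end{proof}

For instance, $\ell_\infty(\N\times\N)$ fails the block property: take as $a_n$ and $b_n$ the characteristic functions of the $n$-th row and the $n$-th column.

The following structural result is what allows us to pass from two disjoint sequences to arbitrary ones.

\begin{Prop}\label{prop:quotient}
Suppose that $E$ has the block property.
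For every $u\in E_+$ and $\e>0$ there is $\varphi\in E^*_+$ such that
$$
\dist(h,E^a)\leq\varphi(h)+\e\quad\textrm{for all } h\in[0,u].
$$
In particular, $E/E^a$ is order continuous.
\end{Prop}
\begin{proof}
Let $\D$ be the set of disjoint sequences in $[0,u]$.
For $e=(e_j)\in\D$ and $x\in E$ we define
$$
Z(e)=\{h\in E:\liminf_{j\to\infty}\||h|\wedge e_j\|=0\},\qquad
\rho(x)=\sup_{e\in\D}\dist(x,Z(e)).
$$
Each $Z(e)$ is solid and stable under scalar multiples.
If $h\in Z(e)$ and $e'$ is a subsequence of $e$ with $\||h|\wedge e'_j\|\to0$, then $h+Z(e')\subset Z(e)$.
Therefore
\begin{equation}\label{eq:subadd}
\dist(x+y,Z(e))\leq\dist(x,Z(e))+\rho(y).
\end{equation}
So $\rho$ is a seminorm and $\rho\leq\|\cdot\|$.
It is a lattice seminorm because the sets $Z(e)$ are solid.
We proceed in four steps.
\medskip

(a) \emph{If $x\in[0,u]$ and $\rho(x)=0$, then $x\in E^a$.}
Let $e$ be a disjoint sequence in $[0,x]$.
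For $h\in Z(e)$ we have $e_j\leq |h|\wedge e_j+|x-h|$, hence $\liminf\|e_j\|\leq\dist(x,Z(e))=0$.
The same applies to every subsequence of $e$, so $\|e_j\|\to0$.
\medskip

(b) \emph{$\rho(a_i)\to0$ for every $(a_i)\in\D$.}
Otherwise, after passing to a subsequence, there are $\eta>0$ and $e^i\in\D$ with $\dist(a_i,Z(e^i))>\eta$ for all $i$.
The vectors $b_j=\sum_{i\leq j}a_i\wedge e^i_j$ form a sequence in $\D$.
By Lemmas \ref{lemma:bounded} and \ref{lemma:disj}(1), there are an infinite set $A\subset\N$ and disjoint vectors $d_j\geq0$ $(j\in A)$ such that $r_j=a_j+b_j-d_j\geq0$ and $\|r_j\|\to0$ along $A$.

Fix $i\in A$ with $\|r_i\|<\eta$ and let $h=a_i\wedge d_i$.
Then $0\leq a_i-h\leq r_i$.
For $j\in A$, $j>i$,
$$
h\wedge e^i_j\leq d_i\wedge b_j\leq d_i\wedge(d_j+r_j)\leq r_j.
$$
Thus $h\in Z(e^i)$ and $\|a_i-h\|<\eta$, a contradiction.
\medskip

(c) \emph{For each $\eta>0$ there is $f\in\D$ such that $\rho\leq3\eta$ on $Z(f)\cap[0,u]$.}
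By (b) and Lemma \ref{lemma:control}, there is $\psi\in E^*_+$ with $\rho\leq\psi+\eta$ on $[0,u]$.
Put
$$
\sigma(e)=\sup\{\psi(h):h\in Z(e)\cap[0,u]\},
$$
and choose $f\in\D$ with $\sigma(f)<\inf_{e\in\D}\sigma(e)+\eta$.

Let $h\in Z(f)\cap[0,u]$ and $e\in\D$.
Take a subsequence $f'$ of $f$ with $\|h\wedge f'_j\|\to0$.
By Lemmas \ref{lemma:bounded} and \ref{lemma:disj}(1), there are $j_1<j_2<\cdots$ and $w\in\D$ with $\|f'_{j_k}\vee e_{j_k}-w_k\|\to0$.
Then $Z(w)\subset Z(f')\cap Z(e)$.
Since $\sigma(w)>\sigma(f)-\eta$, we can pick $h'\in Z(w)\cap[0,u]$ with $\psi(h')>\sigma(f)-2\eta$.
Now $h\vee h'\in Z(f)\cap[0,u]$, and so
$$
\psi\big((h-h')^+\big)=\psi(h\vee h')-\psi(h')<2\eta .
$$
Hence $\rho((h-h')^+)\leq3\eta$.
As $h=h\wedge h'+(h-h')^+$ and $h\wedge h'\in Z(e)$, inequality \eqref{eq:subadd} gives $\dist(h,Z(e))\leq3\eta$.
Since $e$ is arbitrary, $\rho(h)\leq 3\eta$.
\medskip

(d) \emph{$\dist(x,E^a)\leq\rho(x)$ for $x\in[0,u]$.}
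Given $x\in[0,u]$ and $\eta>0$, use (c) to get $f\in\D$ with $\rho\leq\eta$ on $Z(f)\cap[0,u]$, and take $h\in Z(f)$ with $\|x-h\|\leq\rho(x)+\eta$.
Then $x'=x\wedge|h|\in[0,u]$ satisfies $\|x-x'\|\leq\rho(x)+\eta$ and $\rho(x')\leq\eta$.
Fix $\theta>0$ and iterate this with $\eta=\theta/2,\theta/4,\ldots$.
We obtain a Cauchy sequence whose limit $z\in[0,u]$ satisfies $\rho(z)=0$ and $\|x-z\|\leq\rho(x)+2\theta$.
By (a), $z\in E^a$.
\medskip

The inequality in the statement follows from (b), (d) and Lemma \ref{lemma:control}.
Finally, an increasing sequence in the interval $[0,u+E^a]$ of $E/E^a$ lifts to an increasing sequence $(h_n)$ in $[0,u]$.
Since $(\varphi(h_n))$ converges for every $\varphi\in E^*_+$, the inequality shows that $(h_n+E^a)$ is a Cauchy sequence.
\end{proof}

We can now give the uniform version of \cite[Theorem 2.8]{GMM}.
For order continuous lattices it is contained in \cite[Theorem 4.8]{B25}; in the language of that paper, (4) says that $T$ complements the unbounded absolute weak topology.

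\begin{Thm}\label{thm:uniform}
Suppose that $E$ has the block property.
The following conditions on $T\in L(E,Y)$ are equivalent:
\begin{enumerate}
\item $T\in\dns(E,Y)$.
\item $\beta(T)>0$.
\item There are $n\in\N$ and $r>0$ such that $\max_i\|Tx_i\|\geq r$ for all disjoint $x_1,\ldots,x_n\in S_E$.
\item There are $u\in E_+$, $\varphi\in E^*_+$ and $r>0$ such that
\begin{equation}\label{eq:U}
\|Tx\|+\varphi(|x|\wedge u)\geq r\quad\textrm{for all }x\in S_E.
\end{equation}
\end{enumerate}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ hold in every Banach lattice.
\end{Thm}
\begin{proof}
For disjoint $x_1,\ldots,x_n$ we have $\sum_i\varphi(|x_i|\wedge u)\leq\varphi(u)$.
So (4) implies (3), with constant $r/2$ and any $n>2\varphi(u)/r$.
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.

(1)$\Rightarrow$(4) Assume that (4) fails.
We choose $x_n\in S_E$ and $v_n\in E^a\cap[0,|x_n|]$ inductively.
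Having done so for $m<n$, put
$$
u_n=4^n\sum_{m<n}|x_m|,\qquad w_n=\sum_{m<n}v_m\in E^a\cap[0,u_n].
$$
Adding the functionals given by Proposition \ref{prop:quotient} and by Lemma \ref{lemma:control} for the norm, we get $\varphi\in E^*_+$ such that $\varphi(h)+4^{-n}/2$ dominates $\dist(h,E^a)$ on $[0,u_n]$ and dominates $\|h\|$ on $[0,w_n]$.
Since (4) fails, there is $x_n\in S_E$ with $\|Tx_n\|+\varphi(|x_n|\wedge u_n)<4^{-n}/2$.
As $E^a$ is an ideal, we can find $v_n\in E^a$ with $0\leq v_n\leq|x_n|\wedge u_n$ so that
$$
\|Tx_n\|<4^{-n},\qquad \||x_n|\wedge w_n\|<4^{-n},\qquad \||x_n|\wedge u_n-v_n\|<4^{-n}.
$$

Let $z_n=(|x_n|-u_n)^+=|x_n|-|x_n|\wedge u_n$.
For $m<n$ we have $\|v_m\wedge v_n\|\leq4^{-n}$, and $\|z_m\wedge z_n\|\leq4^{-n}$ by \eqref{eq:cut}.
Applying Lemma \ref{lemma:disj}(3) to $(z_n)$ and to $(v_n)$, we obtain disjoint sequences $(a_n)$ and $(b_n)$ in $E_+$ such that $y_n=a_n+b_n$ satisfies
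$$
y_n\leq|x_n|,\qquad \sum_n\big\||x_n|-y_n\big\|<\infty.
$$
Omitting finitely many indices, we have $\|y_n\|\geq1/2$.
The block property provides normalized almost disjoint positive blocks $P_k=\sum_{j\in F_k}\lambda_jy_j$, and necessarily $\lambda_j\leq2$.

The average of $|\sum_{j\in F_k}\pm\lambda_jx_j|$ over all choices of signs dominates $\lambda_i|x_i|$ for each $i\in F_k$.
Hence it dominates
$$
\bigvee_{j\in F_k}\lambda_jy_j\geq\Big(\sum_{j\in F_k}\lambda_ja_j\Big)\vee\Big(\sum_{j\in F_k}\lambda_jb_j\Big)\geq P_k/2,
$$
and for some choice of signs $s_k=\sum_{j\in F_k}\pm\lambda_jx_j$ has $\|s_k\|\geq1/2$.
Moreover $|s_k|\leq P_k+2\sum_{j\in F_k}(|x_j|-y_j)$, so $(s_k)$ is asymptotically disjoint by Lemma \ref{lemma:disj}(1).
Since $\|Ts_k\|\leq2\sum_{j\in F_k}4^{-j}\to0$, we conclude that $T\notin\dns$.
\end{proof}

Next we show that stability breaks down as soon as the block property fails.
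Sequences whose terms overlap in pairs were used in \cite[Theorem 6.1]{FOPT} to obtain subspaces of $C(K)$ without almost disjoint pairs.
Here we split such a sequence into infinitely many classes, and damp the overlaps inside the $k$-th class by a factor $2^{-k}$.

\begin{Thm}\label{thm:unstable}
If $E$ fails the block property, then there are a dispersed subspace $M$ and non-dispersed closed subspaces $M_k$ of $E$ such that $g(M_k,M)\to0$.
\end{Thm}
\begin{proof}
Let $y_j=a_j+b_j$ witness the failure.
We can assume that $\|y_j\|=1$.
Then:
\begin{itemize}
\item[$(*)$] every asymptotically disjoint sequence of positive blocks of $(y_j)$ is norm null.
\end{itemize}
Since $(a_j)$ and $(b_j)$ are disjoint sequences, $y_i\wedge y_j\wedge y_l=0$ for distinct $i,j,l$.
For a finitely supported scalar sequence $\lambda$ we write $P(\lambda)=\sum_j|\lambda_j|y_j$.
\medskip

(a) \emph{There are $n_0\in\N$ and $\gamma>0$ such that $u=\sum_{j\leq n_0}y_j$ satisfies $\|P(\lambda)\wedge u\|\geq\gamma$ whenever $\|P(\lambda)\|=1$ and $\lambda_j=0$ for $j\leq n_0$.}
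Indeed, the coefficients of a normalized positive block are at most $1$.
So if (a) were false we could select a normalized sequence of positive blocks with $\|P_m\wedge P_n\|<4^{-n}$ for $m<n$.
By Lemma \ref{lemma:disj}(3), this contradicts $(*)$.

We keep $u$, discard $y_1,\ldots,y_{n_0}$ and renumber the other terms.
For $A\subset\N$, let $I_A$ be the ideal generated by the vectors $y_i\wedge y_j$ with $i,j\in A$, $i\neq j$.
The elements of $I_A$ are disjoint from $u$, and from $y_l$ for $l\notin A$.
\medskip

(b) \emph{The subspaces.}
Split $\N$ into infinite sets $N_1,N_2,\ldots$.
For $j\in N_k$ put
$$
r_j=y_j\wedge\Big(4^j\sum_{i\in N_k,\ i<j}y_i\Big),\qquad x_j=y_j-r_j,\qquad m_j=x_j+2^{-k}r_j .
$$
Thus $r_j\in I_{N_k}$ and $2^{-k}y_j\leq m_j\leq y_j$.
We define $M=[m_j]$, and $M_k$ as the closed span of $\{x_j:j\in N_k\}\cup\{m_j:j\notin N_k\}$.

Suppose that $x_j\leq w_j\leq y_j$ for all $j$, and let $s=\sum_j\lambda_jw_j$, where $\lambda$ has finite support $F$.
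Let $\widehat F$ be the union of the sets $N_k$ that meet $F$.
From \eqref{eq:cancel} and $0\leq y_j-w_j\leq r_j$ we get
\begin{equation}\label{eq:ideals}
0\leq\sum_j|\lambda_j|w_j-|s|\in I_F,\qquad 0\leq P(\lambda)-|s|\in I_{\widehat F}.
\end{equation}
In particular $P(\lambda)-|s|$ is disjoint from $u$.
Together with (a), this gives
\begin{equation}\label{eq:norms}
|s|\wedge u=P(\lambda)\wedge u,\qquad \gamma\|P(\lambda)\|\leq\|s\|\leq\|P(\lambda)\|.
\end{equation}
The elements of $M$ and $M_k$ with the same coefficients $\lambda$ differ in modulus by at most $2^{-k}P(\lambda)$.
So \eqref{eq:norms} yields $g(M_k,M)\leq2^{-k}/\gamma$.

Also $\|x_j\|\geq\gamma$ by \eqref{eq:norms}, and $\|x_i\wedge x_j\|\leq4^{-j}$ for $i<j$ in $N_k$ by \eqref{eq:cut}.
By Lemma \ref{lemma:disj}(3), $M_k$ is not dispersed.
\medskip

(c) \emph{$M$ is dispersed.}
Otherwise there is an asymptotically disjoint sequence of finite sums $s_n=\sum_j\lambda^n_jm_j$ with $\|s_n\|\to1$.
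By \eqref{eq:norms},
$$
|s_n|\geq\min\{1,|\lambda^n_j|\}\,(y_j\wedge u).
$$
Since $\|y_j\wedge u\|\geq\gamma$ and $\||s_l|\wedge|s_n|\|\to0$ as $l\neq n$ tend to infinity, we have $\lim_n\lambda^n_j=0$ for each $j$.
So, passing to a subsequence and deleting initial parts of the sums whose norms tend to $0$, we can assume that the supports $F_n$ of $\lambda^n$ satisfy $F_1<F_2<\cdots$.

By the first part of \eqref{eq:ideals} and Lemma \ref{lemma:disj}(2), the sequence $p_n=\sum_j|\lambda^n_j|m_j$ is asymptotically disjoint.
For fixed $k$ we have $P(\lambda^n\chi_{N_k})\leq2^kp_n$.
Hence Lemma \ref{lemma:disj}(1) and $(*)$ give $\lim_n\|P(\lambda^n\chi_{N_k})\|=0$.
Therefore we can pass to a further subsequence, and delete from each $s_n$ the terms belonging to classes met by its predecessors, with errors tending to $0$.
After this the sets $\widehat F_n$ are pairwise disjoint.
Now the second part of \eqref{eq:ideals} and Lemma \ref{lemma:disj}(2) show that $(P(\lambda^n))$ is asymptotically disjoint.
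Since $\|P(\lambda^n)\|\geq\|s_n\|\to1$, this contradicts $(*)$.
\end{proof}

We call a closed subspace $M$ of $E$ \emph{strongly embedded} if there are $u\in E_+$, $\varphi\in E^*_+$ and $r>0$ such that $\varphi(|x|\wedge u)\geq r$ for all $x\in S_M$.
In $L_p$ $(p<\infty)$ this is the usual notion: convergence in measure and in norm agree on $M$.
Thus (6) below is the Kadec-Pe\l czy\'nski dichotomy for subspaces.

\begin{Thm}\label{thm:main}
For an arbitrary Banach lattice $E$, the following conditions are equivalent:
\begin{enumerate}
\item $E$ has the block property.
\item Every $\dns$ operator on $E$ satisfies an estimate of the form \eqref{eq:U}.
\item Every $\dns$ operator on $E$ satisfies condition $(3)$ of Theorem \ref{thm:uniform}.
\item $\beta(T)>0$ for every $\dns$ operator $T$ on $E$.
\item $\dns(E,Y)$ is open in $L(E,Y)$ for every Banach space $Y$.
\item Every dispersed subspace of $E$ is strongly embedded.
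\item The set of dispersed subspaces of $E$ is open with respect to the gap.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem \ref{thm:uniform} gives (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4), and Theorem \ref{thm:unstable} gives (7)$\Rightarrow$(1).
For (4)$\Rightarrow$(5), note that $|\beta(T)-\beta(S)|\leq\|T-S\|$ when $E$ is infinite dimensional, the other case being trivial.
For (2)$\Rightarrow$(6), apply \eqref{eq:U} to $T=Q_M$.

(5)$\Rightarrow$(7) Let $M$ be dispersed, and let $T$ be the composition of $Q_M$ with an isometric embedding of $E/M$ into some $\ell_\infty(\Gamma)$.
There is $\e>0$ such that $T-S\in\dns$ when $\|S\|<\e$.
If $\delta(M_1,M)<\e$, then $\|T|_{M_1}\|<\e$, and $T|_{M_1}$ extends to $S:E\to\ell_\infty(\Gamma)$ with the same norm.
Hence $M_1\subset N(T-S)$ is dispersed.

(6)$\Rightarrow$(7) Let $M$ be dispersed and take $u$, $\varphi$ and $r$ with $\varphi(|x|\wedge u)\geq r$ on $S_M$.
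The function $x\mapsto\varphi(|x|\wedge u)$ is Lipschitz, so it is at least $r/2$ on $S_{M_1}$ when $\delta(M_1,M)$ is small.
Since it tends to $0$ along almost disjoint sequences, $M_1$ is dispersed.
\end{proof}

In \cite{GM23}, the first conclusion below is obtained for order continuous lattices with a weak unit, and the second one when in addition $E$ contains no copy of $c_0$.
For the first conclusion we follow the argument given there.

\begin{Cor}\label{cor:bidual}
If $E$ has the block property and $T\in\dns(E,Y)$, then $T^{co}$ is an isomorphism and $T^{**}\in\dns$.
\end{Cor}
\begin{proof}
Let $M$ be a dispersed subspace of $E$, and take $u$, $\varphi$ and $r$ with $\varphi(|x|\wedge u)\geq r$ on $S_M$.
The Hausdorff completion of $E$ for the seminorm $\varphi(|\cdot|)$ is a space $L_1(\mu)$, and the natural map takes $M$ isomorphically onto a strongly embedded subspace of it.
Such a subspace is reflexive by the Kadec-Pe\l czy\'nski theorem (see \cite[Section 5.2]{AK}), hence superreflexive \cite{R}.
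As $\dns$ is stable under compact perturbations \cite[Corollary 2.9]{GMM}, $N(T+K)$ is superreflexive for every compact $K$.
This means that $T$ is supertauberian \cite[Theorem 15]{GMA95}, which implies that $T^{co}$ is an isomorphism \cite[Proposition 6.5.3]{GMA10}.

Suppose now that $(z_n)$ is normalized and disjoint in $E^{**}$ and $\|T^{**}z_n\|\to0$.
Since $T^{co}$ is an isomorphism, there are $x_n\in S_E$ with $\|x_n-z_n\|\to0$.
Then $\|Tx_n\|\to0$.
For all $u\in E_+$ and $\varphi\in E^*_+$ we have $\sum_n\langle|z_n|\wedge u,\varphi\rangle\leq\varphi(u)$, so $\varphi(|x_n|\wedge u)\to0$.
This contradicts \eqref{eq:U}.
\end{proof}

\section{Disjointly non-singular operators on concrete lattices}

We first check that the block property covers the order continuous lattices.
Compare \cite[Proposition 5.1]{B25}.

\begin{Prop}\label{prop:fincodim}
If $E/E^a$ is finite dimensional, then $E$ has the block property.
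\end{Prop}
\begin{proof}
Let $y_n=a_n+b_n$ be a normalized sum of two positive disjoint sequences.
The quotient map onto $E/E^a$ preserves disjointness, so $y_m\in E^a$ for all large $m$.
For such an $m$,
$$
\|y_m\wedge y_n\|\leq\|y_m\wedge a_n\|+\|y_m\wedge b_n\|\to0\quad\textrm{as }n\to\infty.
$$
Hence Lemma \ref{lemma:disj}(3) applies to a subsequence of $(y_n)$.
\end{proof}

\begin{Cor}
For a compact space $K$, the lattice $C(K)$ satisfies the conditions of Theorem \ref{thm:main} if and only if the set $K'$ of non-isolated points of $K$ is finite.
\end{Cor}
\begin{proof}
The ideal $C(K)^a$ consists of the functions vanishing on $K'$.
The quotient is $C(K')$, which is order continuous only if $K'$ is finite.
Apply Propositions \ref{prop:quotient} and \ref{prop:fincodim}.
\end{proof}

It is known that $\dns$ operators on $C(K)$ can have non-reflexive kernel (see \cite[Remark 3.6]{GMM} and \cite[Theorem 6.1]{FOPT}), and then $T^{co}$ is not injective.
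To get $T^{**}\notin\dns$ we use a subspace whose overlaps cancel in the bidual.

\begin{Prop}\label{prop:K0}
There is a countable compact space $K_0$ with the following property.
If $E$ has a closed sublattice which is lattice isomorphic to $C(K_0)$, then there is $T\in\dns(E,Y)$, for some $Y$, such that $T^{**}\notin\dns$ and $T^{co}$ is not injective.
\end{Prop}
\begin{proof}
Split $\N$ into infinite sets $N_1,N_2,\ldots$, and let $(e_i)$ be the unit vector basis of $\ell_1=c_0^*$.
Let $K_0$ consist of all the vectors
$$
0,\qquad e_i,\qquad e_i-e_{i'},\qquad e_i-e_{i'}+e_j,
$$
where $i<i'<j$ and $i,i'$ lie in the same set $N_k$.
This set is countable and weak$^*$ compact.
The formula $(J\lambda)(\mu)=\langle\mu,\lambda\rangle$ defines an isomorphism $J:c_0\to C(K_0)$.
We regard $C(K_0)$ as a sublattice of $E$ and put $M=J(c_0)$.

Suppose that $(J\lambda^n)$ is almost disjoint in $E$.
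Then $\||J\lambda^n|\wedge|J\lambda^l|\|_\infty\to0$ as $n\neq l$ tend to infinity.
Evaluating at $e_i$ we see that $\lim_n\lambda^n_i=0$ for each $i$.
So we can assume that the $\lambda^n$ have successive finite supports and $\|\lambda^n\|_\infty\geq \gamma>0$.
Given $n$, choose $i$ with $|\lambda^n_i|\geq \gamma$, and $i'$ in the same set $N_k$ as $i$ and beyond the support of $\lambda^n$.
For all large $l$ the support of $\lambda^l$ lies beyond $i'$ and contains some $j$ with $|\lambda^l_j|\geq \gamma$.
Both $|J\lambda^n|$ and $|J\lambda^l|$ are at least $\gamma$ at the point $e_i-e_{i'}+e_j$, a contradiction.
Thus $M$ is dispersed and $T=Q_M\in\dns$.

The space $C(K_0)^{**}=\ell_\infty(K_0)$ is a sublattice of $E^{**}$.
The function $z_k=J^{**}\chi_{N_k}$ equals $1$ at the points $e_j$ and $e_i-e_{i'}+e_j$ with $j\in N_k$, and vanishes elsewhere.
So $(z_k)$ is a disjoint sequence of non-zero vectors in $M^{\perp\perp}=N(T^{**})$, and $T^{**}\notin\dns$.
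Finally $z_k\notin M=M^{\perp\perp}\cap E$, hence $T^{co}$ is not injective.
\end{proof}

The next result applies to all K\"othe function spaces and to all dual Banach lattices.

\begin{Thm}\label{thm:sigma}
For a $\sigma$-order complete Banach lattice $E$, the following conditions are equivalent:
\begin{enumerate}
\item $E$ is order continuous.
\item $E$ satisfies the conditions of Theorem \ref{thm:main}.
\item $T^{**}\in\dns$ for every $\dns$ operator $T$ on $E$.
\item $T^{co}$ is an isomorphism for every $\dns$ operator $T$ on $E$.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition \ref{prop:fincodim} gives (1)$\Rightarrow$(2), and (2) implies (3) and (4) by Corollary \ref{cor:bidual}.
If (1) fails, then $E$ contains a lattice copy of $\ell_\infty$ \cite[Theorem 4.51]{AB}, hence one of $C(K_0)\subset\ell_\infty(K_0)$.
By Proposition \ref{prop:K0}, both (3) and (4) fail.
\end{proof}

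Without $\sigma$-order completeness we have no converse to Corollary \ref{cor:bidual}.

\begin{Question}
Which Banach lattices satisfy condition $(3)$ of Theorem \ref{thm:sigma}?
\end{Question}

When $\dns(E,Y)$ is non-empty, its \emph{perturbation class} is the set of operators $K$ such that $T+K\in\dns$ for all $T\in\dns(E,Y)$.
It contains $\dss(E,Y)$, with equality for $E=L_p$ \cite[Corollary 2.9 and Theorem 3.16]{GMM}.
We show that the equality can fail even for lattices with the block property.
The idea of taking the product of a space with few operators and one of its subspaces comes from Gonz\'alez's solution of the perturbation classes problem for semi-Fredholm operators \cite{G03}.

\begin{Thm}
There is a Banach lattice $E$, whose order is given by a $1$-unconditional basis, and an operator $K\in L(E,E)\setminus\dss$ such that $T+K\in\dns$ for every $T\in\dns(E,E)$.
\end{Thm}
\begin{proof}
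We write $\Phi_+$ for the upper semi-Fredholm operators.
This class is stable under products, and strictly singular perturbations preserve both the class and the index (see \cite[Chapter 7]{Aiena}).

Let $X$ be the space constructed by Gowers \cite{Go}.
It has a normalized $1$-unconditional basis $(e_i)$, and each operator on $X$ is the sum of a diagonal operator and a strictly singular one \cite{GoM}.
A diagonal operator in $\Phi_+$ is Fredholm of index $0$, so the same is true of every $\Phi_+$ operator from $X$ into $X$.
In particular, $(e_i)$ is not equivalent to the basis of $c_0$.
Hence we can split $\N$ into finite intervals $F_n$ with $\|x_n\|\geq2^n$, where $x_n=\sum_{i\in F_n}e_i$.
Let $M=[x_n]$ and let $J:M\to X$ be the inclusion.
The coordinate functionals satisfy $\|e_i^*J\|\leq2^{-n}$ for $i\in F_n$.

We claim that every $B\in L(X,M)$ is strictly singular.
Write $JB=D+S$ with $D$ diagonal and $S$ strictly singular.
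If $D$ is not compact, then its entries are bounded away from $0$ on an infinite set $\Lambda$, which we can choose so that $\sum_{i\in \Lambda}\|e^*_iJ\|<\infty$.
Let $P$ be the coordinate projection associated to $\Lambda$.
Then $PJ$ is compact, so $PD=PJB-PS$ is strictly singular.
But $PD$ is an isomorphism on $[e_i:i\in \Lambda]$.
Thus $D$ is compact, and the claim follows.

Let $E=M\oplus_1X$, ordered by the union of the bases $(x_n)$ and $(e_i)$, and let $K(m,x)=(0,Jm)$.
Then $K$ is an isometry on $M\oplus\{0\}$, so $K\notin\dss$.
On $E$ the classes $\dns$ and $\Phi_+$ coincide \cite[Theorem 2.8 and Corollary 2.11]{GMM}.
Let
$$
T=\begin{pmatrix}A&B\\ C&R\end{pmatrix}\in\Phi_+,\qquad T_0=\begin{pmatrix}A&0\\ C&R\end{pmatrix}.
$$
By the claim, $T_0\in\Phi_+$.
Restricting it to $X$ we get $R\in\Phi_+$, so $R$ is Fredholm and $RR'=I-F$ for some operators $R'$ and $F$, with $F$ of finite rank.
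The operator $m\mapsto T_0(m,-R'Cm)=(Am,FCm)$ is in $\Phi_+$, hence $A\in\Phi_+$.
Consequently
$$
\begin{pmatrix}A&0\\ C+J&R\end{pmatrix}=
\begin{pmatrix}A&0\\ 0&I\end{pmatrix}
\begin{pmatrix}I&0\\ C+J&I\end{pmatrix}
\begin{pmatrix}I&0\\ 0&R\end{pmatrix}\in\Phi_+ ,
$$
and using the claim once more we obtain $T+K\in\Phi_+$.
\end{proof}

We finish by showing that the sufficient condition in Proposition \ref{prop:fincodim} is not necessary, and that order continuity of $E/E^a$ is not sufficient.
Let $c$ be the lattice of convergent sequences, let $1\leq p<q<\infty$, and let $\mu$ be Lebesgue measure on $(0,1)$.
The order continuous parts of $L_p(c)$ and $\ell_q(L_p(c))$ are $L_p(c_0)$ and $\ell_q(L_p(c_0))$.
The corresponding quotients are $L_p$ and $\ell_q(L_p)$, and the quotient map $Q$ is given by taking limits in $c$.

\begin{Example}
The lattice $L_p(c)$ has the block property.
\end{Example}
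\begin{proof}
Let $y_n=a_n+b_n$ be a normalized sum of two positive disjoint sequences, and let $g_n(t)=\|y_n(t)\|_\infty^p$.
By the subsequence splitting lemma \cite[Lemma 5.2.8]{AK}, we can assume that there are disjoint sets $A_n$ such that the functions $h_n=g_n(1-\chi_{A_n})$ are equi-integrable.
The vectors $y'_n=y_n\chi_{A_n}$ are disjoint.
Passing to a subsequence, we have two cases.

Suppose that $\|y'_n\|\geq\alpha>0$ for all $n$.
For a set $F$ with $N$ elements, $\|\sum_{n\in F}y_n\|^p\geq\|\sum_{n\in F}y'_n\|^p\geq\alpha^pN$.
On the other hand, for every $C>0$,
$$
\Big\|\sum_{n\in F}(y_n-y'_n)\Big\|^p\leq2^p\int\max_{n\in F}h_n\,d\mu\leq2^p\Big(C+N\sup_n\int(h_n-C)^+d\mu\Big).
$$
So the left-hand side is $o(N)$, uniformly in $F$.
Hence the normalized sums of $(y_n)$ over successive sets $F_k$ with $|F_k|\to\infty$ are almost disjoint.

Suppose that $\|y'_n\|\to0$.
Then $(g_n)$ is equi-integrable.
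Since $Qy_n=Qa_n+Qb_n$ tends to $0$ in measure and $(Qy_n)^p\leq g_n$, we get $\|Qy_n\|_p\to0$.
So there are $a'_n\in[0,a_n]$ and $b'_n\in[0,b_n]$ in $L_p(c_0)$ with $\|y_n-a'_n-b'_n\|\to0$.
As in the proof of Proposition \ref{prop:fincodim}, a subsequence of $(a'_n+b'_n)$, hence of $(y_n)$, is almost disjoint.
\end{proof}

By Theorem \ref{thm:main}, the absolute weak topology agrees with the norm topology on every dispersed subspace of $E=L_p(c)$, although $E^a$ has infinite codimension.
This answers part of \cite[Question 5.2]{B25} in the negative.

\begin{Example}
The lattice $\ell_q(L_p(c))$ fails the block property.
\end{Example}
\begin{proof}
We write its elements as functions $x(i,t,j)$, where $i$, $t$ and $j$ are the variables of $\ell_q$, $L_p$ and $c$.
Let $(f_n)$ be independent positive functions with $\mu(f_n\leq s)=\exp(-s^{-q})$ for $s>0$.
Then $f_n\in L_p$ and, for $\lambda_j\geq0$, the function $\max_j\lambda_jf_j$ has the same distribution as $\|\lambda\|_qf_1$.
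Consider the disjoint sequences
$$
a_n(i,t,j)=\delta_{i,n},\qquad b_n(i,t,j)=2^{-i}f_n(t)\,\delta_{j,n}.
$$
For $\lambda\geq0$ we have $\|\sum\lambda_na_n\|=\|\lambda\|_q$ and $\|\sum\lambda_nb_n\|=\kappa\|\lambda\|_q$, with $\kappa$ a constant.

Suppose that $(P_n)$ is a normalized almost disjoint sequence of positive blocks of $(a_n+b_n)$, with coefficients $\lambda^n$.
Take $(d_n)$ positive and disjoint with $\|P_n-d_n\|\to0$.
Since $\|QP_n\|=\|\lambda^n\|_q\geq\gamma:=1/(1+\kappa)$, we have $Qd_m\neq0$ for some $m$.
Hence there are $i$, $j_0$ and a set $S$ of positive measure such that $d_m(i,t,j)>0$ for $t\in S$ and $j\geq j_0$.
For all large $n$, $d_n$ vanishes at almost all these points and $\lambda^n$ is supported beyond $j_0$.
Choosing $s>0$ with $\mu(f_1\leq s)\leq\mu(S)/2$, we obtain
$$
\|P_n-d_n\|\geq2^{-i}\big\|\chi_S\max_j\lambda^n_jf_j\big\|_p\geq2^{-i}\gamma s\,\big(\mu(S)/2\big)^{1/p},
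$$
a contradiction.
\end{proof}

\end{document}
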